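\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\real{\mathbb{R}}
\def\prob{\mathbb{P}}
\def\Dbb{\mathbb{D}}
\def\Mbb{\mathbb{M}}
\def\Ecal{\mathcal{E}}
\def\Fcal{\mathcal{F}}
\def\Ccal{\mathcal{C}}
\def\Isf{\mathsf{I}}
\def\Jsf{\mathsf{J}}
\def\Lsf{\mathsf{L}}
\def\Hsf{\mathsf{H}}
\def\A{\mathbf{A}}
\def\D{\mathbf{D}}
\def\Q{\mathbf{Q}}
\def\X{\mathbf{X}}
\def\Y{\mathbf{Y}}
\def\Sbf{\mathbf{S}}
\def\Pbf{\mathbf{P}}
\def\Nbf{\mathbf{N}}
\def\Id{\mathrm{Id}}
\def\dd{\,\mathrm{d}}
\def\ind{\mathbf{1}}

\title[A short proof of large deviations for queueing networks]
{A short proof of the large deviation principle for queueing networks with Bernoulli routing}
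\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Lelarge's sample path large deviation principle for the queue lengths in a network with autonomous service, Bernoulli routing and feedback. When the routing is indexed by time instead of by the number of departures, the fluid equations are non-expansive in $\ell^1$. It then suffices to approximate the routing, leaving arrivals and services untouched. Two of the original hypotheses turn out to be unnecessary.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Our subject is the large deviation principle (LDP) for the queue lengths in an open network whose customers are routed at random and may visit a station several times. The queue lengths are obtained from the primitives of the network (services, routing decisions and exogenous arrivals), and an LDP for the primitives holds under mild conditions. The contraction principle nevertheless fails to apply, because the network equations can have several solutions in the fluid limit.

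For Markovian networks, the existence of an LDP is due to Dupuis and Ellis \cite{DE}. The rate function of the Jackson network was identified by Atar and Dupuis \cite{AD} and by Ignatiouk-Robert \cite{Ign}. The exponential assumptions were removed by Lelarge \cite{Lel} for stations with autonomous service, and by Puhalskii \cite{Puh} for generalized Jackson networks. Majewski \cite{Maj} extended the latter result using upper semicontinuity of the set of solutions, and the recent extension to delayed renewal processes in \cite{Puh25} follows the proof in \cite{Puh}. In both \cite{Lel} and \cite{Puh}, the rate function is identified through a density argument, in which a path of finite cost must be replaced by a piecewise linear one of nearly the same cost. This is delicate because the cost is discontinuous where a queue is empty.

We prove the main theorem of \cite{Lel} without constructing such paths. Section~\ref{sec:contr} contains an elementary contraction principle, and Section~\ref{sec:model} states the theorem. Section~\ref{sec:flow} studies the fluid equations with routing indexed by time, and Section~\ref{sec:ldp} completes the proof. No result of the papers above is used in it.

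\subsection*{General methodology}

The upper bound follows from compactness. For the lower bound, given a path $\Q$ of finite cost, one needs a fluid network of nearly the same cost whose \emph{only} queue length path is close to $\Q$. This reduction is common to \cite{Lel,Puh,Maj}. Lelarge finds such a network by interpolating the arrival and departure processes, rebuilding all three primitives to fit the interpolation, adding a small flow through every station, and estimating the change in the cost of each primitive.

We do not prescribe the approximating path. We choose optimal service, routing and arrival rates along $\Q$, replace the routing matrix by a step function of time, and let the dynamics produce the path. Three facts make this work.
\begin{enumerate}
\item With routing indexed by time, the queue lengths are stable under perturbations of the routing (Lemma~\ref{lem:l1}).
\item A step routing that lets all fluid leave comes from a network with a unique solution (Proposition~\ref{prop:step}).
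\item Optimal rates never circulate fluid in a closed loop of empty stations (Lemma~\ref{lem:loop}). This forces the departure rates, and with them the routing cost, to converge.
\end{enumerate}
The service and arrival costs need no estimate, since they do not change.

Several ingredients are borrowed. The $\ell^1$ computation in (1) is the one used by Puhalskii and Vladimirov \cite{PV} for join-the-shortest-queue, a model without feedback; see also Como, Lovisari and Savla \cite{CLS} for monotone flow networks. The uniqueness in (2) is the contraction argument of Harrison and Reiman \cite{HR}. Mixing the routing with the nominal matrix is a device of \cite{Lel}, and time-indexed routing rates appear in \cite{Lel,Puh} in the computation of the rate function. What is new, to our knowledge, is the use of (1) and (3) in place of the density argument.

\subsection*{Notation}

Coordinates carry superscripts, $|x|=\sum_i|x^{(i)}|$, and vector inequalities are coordinatewise. We put $0\cdot\infty=0$ and $0\log(0/r)=0$ for $r\ge0$. A good rate function is a $[0,\infty]$-valued function with compact sublevel sets. All LDPs have speed $n$.

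Spaces of c\`adl\`ag paths on $\real_+$ carry the Skorohod $J_1$ topology, and $\Dbb(\real_+^K)$ is the space of all such paths in $\real_+^K$. Locally uniform convergence implies $J_1$ convergence, and the converse holds when the limit is continuous. Absolute continuity is meant on bounded intervals.

Let $\Mbb^K$ be the set of substochastic $K\times K$ matrices. For $M\in\Mbb^K$, we write $M^{(i)}$ for row $i$, $M^\top$ for the transpose, $\rho(M)$ for the spectral radius, and $M_E$ for the principal submatrix indexed by $E$. Appending the column of exit probabilities $1-\sum_jM^{(i,j)}$ gives a $K\times(K+1)$ stochastic matrix $\tilde M$. A \emph{trap} of $M$ is a nonempty set $C$ such that $M_C$ is stochastic and irreducible. By the classification of states of a finite Markov chain, $\rho(M_E)<1$ if and only if $E$ contains no trap of $M$.

\section{A contraction principle for set-valued maps}\label{sec:contr}

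Let $\Ecal$ and $\Fcal$ be metric spaces, and let $\Psi$ assign to each $x\in\Ecal$ a subset $\Psi(x)$ of $\Fcal$. The following is a variant of \cite[Proposition~1.1]{Lel}, in the set-valued language of \cite{Maj}.

\begin{prop}\label{prop:contr}
Let $\Isf$ be a good rate function on $\Ecal$ and let $\Lsf:\Fcal\to[0,\infty]$. Suppose that:
\begin{itemize}
\item[(C1)] if $x_m\to x$, $\Isf(x)<\infty$ and $y_m\in\Psi(x_m)$, then a subsequence of $\{y_m\}$ converges to a point of $\Psi(x)$;
\item[(C2)] $\Lsf(y)\le\Isf(x)$ whenever $y\in\Psi(x)$;
\item[(C3)] if $\Lsf(y)<\infty$, there are $x_m$ and $y_m$ with $\Psi(x_m)=\{y_m\}$, $y_m\to y$ and $\limsup_m\Isf(x_m)\le\Lsf(y)$.
\end{itemize}
Then $\Lsf$ is a good rate function. If moreover $\{X_n\}$ satisfies an LDP with rate function $\Isf$, and $Y_n$ are random elements with $Y_n\in\Psi(X_n)$ a.s., then $\{Y_n\}$ satisfies an LDP with rate function $\Lsf$.
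\end{prop}

\begin{proof}
Let $\Lsf(y_k)\le c<\infty$ for all $k$. By (C3), there are $x_k$ with $\Isf(x_k)\le c+1/k$ and $y_k'\in\Psi(x_k)$ within distance $1/k$ of $y_k$. Along a subsequence, $x_k\to x$ with $\Isf(x)\le c$ and, by (C1), $y_k\to y\in\Psi(x)$. By (C2), $\Lsf(y)\le c$. So $\Lsf$ is good.

For closed $F\subset\Fcal$, let $B_F$ be the closure of $\{x:\Psi(x)\cap F\ne\emptyset\}$. Almost surely, $Y_n\in F$ implies $X_n\in B_F$. By (C1), $\Psi(x)$ meets $F$ whenever $x\in B_F$ and $\Isf(x)<\infty$. Hence, by (C2),
\[
\limsup_n\frac1n\log\prob(Y_n\in F)\le-\inf_{B_F}\Isf\le-\inf_F\Lsf .
\]
Now let $y\notin F$ with $\Lsf(y)<\infty$, and take $x_m$ from (C3). For large $m$, we have $\Isf(x_m)<\infty$ and $\Psi(x_m)\cap F=\emptyset$, so $x_m\notin B_F$. Therefore
\[
\liminf_n\frac1n\log\prob(Y_n\notin F)\ge\liminf_n\frac1n\log\prob(X_n\notin B_F)\ge-\Isf(x_m).
\]
Letting $m\to\infty$ gives the lower bound for the open set $\Fcal\setminus F$.
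\end{proof}

\section{The networks and their large deviations}\label{sec:model}

\subsection{General setting}

A \emph{network} with $K$ stations is a triple $\X=(\Sbf,\Pbf,\Nbf)$ of non-decreasing c\`adl\`ag paths with values in $\real_+^K$, $\real_+^{K\times K}$ and $\real_+^K$, such that $\Sbf(0)=0$ and $\Pbf(0)=0$. We write $\Ecal$ for the space of networks, with the product topology. Here $\Sbf^{(i)}(t)$ is the service offered at station $i$ by time $t$, and $\Nbf^{(i)}(t)$ is the initial queue plus the exogenous arrivals by time $t$. Out of the first $u$ departures from station $j$, the amount $\Pbf^{(j,i)}(u)$ goes to station $i$.

A \emph{solution} of $\X$ is a pair of non-decreasing paths $\A,\D\in\Dbb(\real_+^K)$, the arrivals and departures, such that
\begin{equation}\label{eq:fix}
\A=\Gamma(\D,\Pbf,\Nbf),\qquad \D=\Phi(\A,\Sbf),
\end{equation}
where
\begin{align*}
\Gamma(\D,\Pbf,\Nbf)^{(i)}(t)&=\Nbf^{(i)}(t)+\sum_j\Pbf^{(j,i)}\bigl(\D^{(j)}(t)\bigr),\\
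\Phi(\A,\Sbf)^{(i)}(t)&=\Sbf^{(i)}(t)-\sup_{u\le t}\bigl(\Sbf^{(i)}(u)-\A^{(i)}(u)\bigr)^+ .
\end{align*}
These are the equations of \cite{Lel}. The few properties of $\Gamma$ and $\Phi$ that we need are proved in the appendix. Let $\Psi(\X)\subset\Dbb(\real_+^K)$ be the set of queue length paths $\Q=\A-\D$ of the solutions of $\X$. Every $\Q\in\Psi(\X)$ has $\Q(0)=\Nbf(0)$.

\subsection{Stochastic assumptions}\label{sec:sto}

For each $i$, let $\Isf^{\Sbf^{(i)}}$ and $\Isf^{\Nbf^{(i)}}$ be convex lower semicontinuous functions from $\real_+$ to $[0,\infty]$, each with exactly one zero. The zero of $\Isf^{\Sbf^{(i)}}$ is denoted by $\mu^{(i)}$. A station without exogenous arrivals is the case where $\Isf^{\Nbf^{(i)}}$ is infinite on $(0,\infty)$. By convexity, each of these functions $f$ is non-decreasing to the right of its zero and satisfies, for some constant $c$,
\begin{equation}\label{eq:growth}
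x\le c\,(1+f(x)),\qquad x\ge0 .
\end{equation}
Put $\Isf^\Sbf(s)=\sum_i\Isf^{\Sbf^{(i)}}(s^{(i)})$ and $\Isf^\Nbf(a)=\sum_i\Isf^{\Nbf^{(i)}}(a^{(i)})$.

Let $R\in\Mbb^K$ satisfy $\rho(R)<1$. For $M\in\Mbb^K$, let $\kappa(M)$ be the vector of Kullback--Leibler divergences
\[
\kappa^{(i)}(M)=\sum_{j=1}^{K+1}\tilde M^{(i,j)}\log\frac{\tilde M^{(i,j)}}{\tilde R^{(i,j)}} .
\]
The number $\kappa^{(i)}(M)$ depends only on $M^{(i)}$, and is positive unless $M^{(i)}=R^{(i)}$. It is lower semicontinuous in $M$. On the compact convex set $\{|\kappa|<\infty\}$, which consists of the $M$ such that $\tilde M$ vanishes wherever $\tilde R$ does, $\kappa$ is continuous and bounded.

If $\X$ is absolutely continuous and $\dot\Pbf\in\Mbb^K$ a.e., put
\[
\Jsf(\X)=\int_0^\infty\Bigl(\Isf^\Sbf(\dot\Sbf)+|\kappa(\dot\Pbf)|+\Isf^\Nbf(\dot\Nbf)\Bigr)\dd t,
\]
and otherwise put $\Jsf(\X)=\infty$. We assume that the random networks $\X_n$ satisfy an LDP in $\Ecal$ with the good rate function
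\begin{equation}\label{eq:rateX}
\Isf(\X)=\Isf^0(\Nbf(0))+\Jsf(\X),
\end{equation}
where $\Isf^0:\real_+^K\to[0,\infty]$. The queue length process $\Q_n$ is any random element with $\Q_n\in\Psi(\X_n)$ a.s. In \cite{Lel}, the $\X_n$ are rescaled counting processes, and the basic example has renewal arrivals and services and i.i.d.\ routing with matrix $R$.

\subsection{Large deviations of the queue length process}

For $q\in\real_+^K$, let $E(q)=\{i:q^{(i)}=0\}$. The cost of departure rates $d\in\real_+^K$, routing $M\in\Mbb^K$ and exogenous arrival rates $a\in\real_+^K$ is
\begin{multline*}
h(q;d,M,a)=\sum_{i\in E(q)}\Isf^{\Sbf^{(i)}}(d^{(i)})\ind_{\{d^{(i)}>\mu^{(i)}\}}
+\sum_{i\notin E(q)}\Isf^{\Sbf^{(i)}}(d^{(i)})\\
+d\cdot\kappa(M)+\Isf^\Nbf(a).
\end{multline*}
For $v\in\real^K$, put
\begin{equation}\label{eq:H}
\Hsf(q,v)=\inf\bigl\{h(q;d,M,a):\ v=a+(M^\top-\Id)d\bigr\}.
\end{equation}
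Finally, let
\[
\Isf^\Q_q(\Q)=\int_0^\infty\Hsf\bigl(\Q(t),\dot\Q(t)\bigr)\dd t
\]
if $\Q$ is absolutely continuous with $\Q(0)=q$, and $\Isf^\Q_q(\Q)=\infty$ otherwise.

\begin{theorem}\label{th:main}
Under the assumptions of Section~\ref{sec:sto}, $\{\Q_n\}$ satisfies an LDP in $\Dbb(\real_+^K)$ with the good rate function
\[
\Lsf(\Q)=\Isf^0(\Q(0))+\Isf^\Q_{\Q(0)}(\Q).
\]
Moreover, $\Isf^\Q_q$ is a good rate function for every $q\in\real_+^K$.
\end{theorem}

This contains \cite[Theorem~2.1]{Lel}. There it is also assumed that the domains of the service and arrival rate functions are open on the right, and that every station can be reached under $R$ from a station with exogenous arrivals. Both conditions serve to add the small extra flow mentioned in the introduction, and we need neither. Lelarge deduces his theorem from an LDP for the pair of arrival and departure processes. We work with the queue lengths directly, and neither use nor reprove that intermediate result.

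\section{Fluid networks with routing indexed by time}\label{sec:flow}

In this section we fix $q\in\real_+^K$ and locally integrable functions $s,a:\real_+\to\real_+^K$, and we set
\begin{equation}\label{eq:SN}
\Sbf(t)=\int_0^ts\dd u,\qquad \Nbf(t)=q+\int_0^ta\dd u .
\end{equation}
Let $M:\real_+\to\Mbb^K$ be measurable. A \emph{flow routed by $M$} is a pair $(\Q,d)$, where $\Q:\real_+\to\real_+^K$ is absolutely continuous with $\Q(0)=q$, $d$ is measurable, and almost everywhere
\begin{equation}\label{eq:flow}
\dot\Q=a+(M^\top-\Id)d,\qquad 0\le d\le s,\qquad d^{(i)}=s^{(i)}\ \text{ if }\Q^{(i)}>0 .
\end{equation}
Unlike in \eqref{eq:fix}, the routing in force at time $t$ does not depend on the past departures. This is what restores stability.

\begin{lem}\label{lem:l1}
If $(\Q,d)$ and $(\Q',d')$ are flows routed by $M$ and $M'$, then
\[
|\Q(t)-\Q'(t)|\le\int_0^t\bigl|(M-M')^\top d\bigr|\dd u,\qquad t\ge0 .
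\]
\end{lem}

\begin{proof}
Put $y=\Q-\Q'$ and $z=d-d'$, so that $\dot y=(M-M')^\top d+M'^\top z-z$. Let $\theta^{(i)}$ be the sign of $y^{(i)}$ where $y^{(i)}\ne0$, and the sign of $z^{(i)}$ elsewhere. If $y^{(i)}>0$, then $\Q^{(i)}>0$, so $d^{(i)}=s^{(i)}\ge d'^{(i)}$. The case $y^{(i)}<0$ is symmetric. Thus $\theta\cdot z=|z|$ a.e. The derivatives of $y^{(i)}$ and $|y^{(i)}|$ vanish a.e.\ on $\{y^{(i)}=0\}$. Hence, a.e.,
\[
\frac{\mathrm d}{\mathrm dt}|y|=\theta\cdot\dot y\le\bigl|(M-M')^\top d\bigr|+|M'^\top z|-|z| .
\]
Since $M'$ is substochastic, $|M'^\top z|\le|z|$.
\end{proof}

Let $\Mbb_R$ be the set of $M\in\Mbb^K$ such that $\tilde M$ and $\tilde R$ have their positive entries in the same places. Such an $M$ has the same traps as $R$, that is, none. So $\rho(M)<1$ on $\Mbb_R$.

\begin{prop}\label{prop:step}
Let $M:\real_+\to\Mbb_R$ be constant on each interval $[t_l,t_{l+1})$ of a subdivision $0=t_0<\dots<t_k=T$, and equal to $R$ on $[T,\infty)$. Then there are a flow $(\Q,d)$ routed by $M$ and a piecewise linear $\Pbf$ such that
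\[
\Psi(\Sbf,\Pbf,\Nbf)=\{\Q\}\qquad\text{and}\qquad
\int_0^\infty|\kappa(\dot\Pbf)|\dd u=\int_0^Td\cdot\kappa(M)\dd t .
\]
\end{prop}

\begin{proof}
Let $\Ccal$ be the set of paths $\D$ such that $\D(0)=0$ and both $\D$ and $\Sbf-\D$ are non-decreasing. These paths are absolutely continuous. The set $\Ccal$ is convex and, by the Arzel\`a--Ascoli theorem, compact for locally uniform convergence. Put
\[
\A_\D(t)=\Nbf(t)+\int_0^tM^\top\dot\D\dd u .
\]
The integral is a finite combination of increments of $\D$. By Lemma~\ref{lem:Phi}(i) and (ii), $\D\mapsto\Phi(\A_\D,\Sbf)$ is therefore a continuous map of $\Ccal$ into itself. A continuous self-map of a nonempty compact convex subset of a locally convex space has a fixed point (Schauder--Tychonoff). Let $\D$ be one, and write $\A=\A_\D$. By Lemma~\ref{lem:Phi}(i) and (iii), $(\Q,d)=(\A-\D,\dot\D)$ is a flow routed by $M$.

Let $\Pbf^{(j)}$ be the continuous function that vanishes at $0$, has slope $M^{(j)}(t_l)$ on $[\D^{(j)}(t_l),\D^{(j)}(t_{l+1})]$ for $l<k$, and has slope $R^{(j)}$ on $[\D^{(j)}(T),\infty)$. Then $\Pbf^{(j)}(\D^{(j)}(t))=\int_0^td^{(j)}M^{(j)}\dd u$, so $(\A,\D)$ solves \eqref{eq:fix}. Both integrals in the statement equal
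\[
\sum_j\sum_{l<k}\bigl(\D^{(j)}(t_{l+1})-\D^{(j)}(t_l)\bigr)\,\kappa^{(j)}(M(t_l)).
\]

Suppose that $(\A',\D')$ is a different solution, so that $\tau=\inf\{t:\D(t)\ne\D'(t)\}$ is finite. By Lemma~\ref{lem:Phi}(i), $\D'$ is continuous, so $\D=\D'$ on $[0,\tau]$. Let $B$ be the matrix whose row $j$ is the right derivative of $\Pbf^{(j)}$ at $\D^{(j)}(\tau)$. Membership of $\Mbb_R$ is decided row by row, so $B\in\Mbb_R$ and $\rho(B)<1$. For small $\varepsilon>0$, we have $\A-\A'=B^\top(\D-\D')$ on $[0,\tau+\varepsilon]$. By Lemma~\ref{lem:Phi}(ii), the vector $w$ with coordinates $w^{(i)}=\sup_{[0,\tau+\varepsilon]}|\D^{(i)}-\D'^{(i)}|$ satisfies $w\le B^\top w$. Iterating gives $w=0$, which contradicts the definition of $\tau$.
\end{proof}

\section{Proof of the large deviation principle}\label{sec:ldp}

\subsection{Optimal rates}\label{sec:opt}

Note that
\begin{equation}\label{eq:mono}
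\Isf^{\Sbf^{(i)}}(x)\ind_{\{x>\mu^{(i)}\}}=\Isf^{\Sbf^{(i)}}(x\vee\mu^{(i)})\quad\text{is non-decreasing in }x .
\end{equation}
The function $h(q;\cdot)$ depends on $q$ only through $E(q)$. It is lower semicontinuous, and its sublevel sets are compact by \eqref{eq:growth}. So the infimum in \eqref{eq:H} is attained when it is finite, $\Hsf(q,\cdot)$ is lower semicontinuous, and $\Hsf$ is Borel.

A Borel subset of a product of two Polish spaces whose sections are compact has a Borel selection over its projection \cite[Theorem~18.18]{Kec}. We may therefore choose a minimizer $(d,M,a)$ in \eqref{eq:H} as a Borel function of $(q,v)$ on $\{\Hsf<\infty\}$. When $d^{(i)}=0$, the row $M^{(i)}$ affects neither the cost nor the constraint, so we can also require that
\begin{equation}\label{eq:norm}
M^{(i)}=R^{(i)}\quad\text{whenever }d^{(i)}=0 .
\end{equation}
Then $|\kappa(M)|<\infty$, since the other rows have finite divergence.

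\begin{lem}\label{lem:loop}
Suppose that $\Hsf(q,v)<\infty$ and $v^{(i)}=0$ for all $i\in E(q)$. If $(d,M,a)$ is a minimizer in \eqref{eq:H} that satisfies \eqref{eq:norm}, then $\rho(M_{E(q)})<1$.
\end{lem}

\begin{proof}
Otherwise $M$ has a trap $C\subset E(q)$. Since $R$ has none, $M^{(k)}\ne R^{(k)}$ for some $k\in C$. Thus $\kappa^{(k)}(M)>0$ and, by \eqref{eq:norm}, $d^{(k)}>0$. For $i\in C$, the constraint reads $d^{(i)}=a^{(i)}+\sum_jd^{(j)}M^{(j,i)}$. By irreducibility, $d$ is positive on all of $C$.

Let $\pi$ be the stationary distribution of $M_C$, extended by zero, so that $M^\top\pi=\pi$. For small $\varepsilon>0$, the triple $(d-\varepsilon\pi,M,a)$ is admissible in \eqref{eq:H}. Its service cost is no larger, by \eqref{eq:mono}, and its routing cost is smaller by $\varepsilon\,\pi\cdot\kappa(M)>0$. This contradicts minimality.
\end{proof}

\subsection{The approximating networks}

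\begin{prop}\label{prop:approx}
If $\Isf^\Q_q(\Q)<\infty$, there are networks $\X_m$ and paths $\Q_m$ with $\Q_m(0)=q$, such that $\Psi(\X_m)=\{\Q_m\}$, $\Q_m\to\Q$ locally uniformly, and $\limsup_m\Jsf(\X_m)\le\Isf^\Q_q(\Q)$.
\end{prop}

\begin{proof}
By a diagonal argument, it suffices to fix $T>0$ and obtain uniform convergence on $[0,T]$.

\emph{Step 1: the rates.} Let $(d(t),M(t),a(t))$ be the minimizer chosen above for $(\Q(t),\dot\Q(t))$, and take $(0,R,0)$ on the null set where this is undefined. Put $s^{(i)}=d^{(i)}$ where $\Q^{(i)}>0$, and $s^{(i)}=d^{(i)}\vee\mu^{(i)}$ where $\Q^{(i)}=0$. By \eqref{eq:mono},
\begin{equation}\label{eq:cost}
\Isf^\Q_q(\Q)=\int_0^\infty\bigl(\Isf^\Sbf(s)+\Isf^\Nbf(a)+d\cdot\kappa(M)\bigr)\dd t .
\end{equation}
By \eqref{eq:growth}, $s$ and $a$ are locally integrable. Define $\Sbf$ and $\Nbf$ by \eqref{eq:SN}. Then $(\Q,d)$ is a flow routed by $M$. Since $\dot\Q^{(i)}=0$ a.e.\ on $\{\Q^{(i)}=0\}$, Lemma~\ref{lem:loop} gives
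\begin{equation}\label{eq:rho}
\rho\bigl(M(t)_{E(\Q(t))}\bigr)<1\quad\text{for a.e.\ }t .
\end{equation}

\emph{Step 2: convergence of the queue lengths.} Cut $[0,T)$ into $m$ equal intervals, and let $\bar M_m$ be equal on each of them to the average of $M$ over it. Put
\[
M_m=\Bigl(1-\frac1m\Bigr)\bar M_m+\frac1mR\quad\text{on }[0,T),\qquad M_m=R\quad\text{on }[T,\infty).
\]
As $M$ takes values in $\{|\kappa|<\infty\}$, $M_m$ takes values in $\Mbb_R$. By Lebesgue's differentiation theorem, $M_m\to M$ a.e.\ on $[0,T]$. Hence $\kappa(M_m)\to\kappa(M)$ a.e.\ and boundedly there.

Proposition~\ref{prop:step} gives a flow $(\Q_m,d_m)$ routed by $M_m$ and a network $\X_m=(\Sbf,\Pbf_m,\Nbf)$ with $\Psi(\X_m)=\{\Q_m\}$. By Lemma~\ref{lem:l1} and dominated convergence,
\[
\sup_{t\le T}|\Q(t)-\Q_m(t)|\le\int_0^T\bigl|(M-M_m)^\top d\bigr|\dd t\longrightarrow0 .
\]

\emph{Step 3: convergence of the cost.} We have $0\le d_m\le s$, and a sequence dominated by an integrable function has a weakly convergent subsequence in $L^1$ (Dunford--Pettis). We pass to a subsequence along which $d_m\to d_\infty$ weakly in $L^1[0,T]$. By the same domination,
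\begin{equation}\label{eq:weak}
\int_0^Tg_m\cdot d_m\dd t\to\int_0^Tg\cdot d_\infty\dd t\quad\text{whenever $g_m\to g$ a.e.\ and boundedly.}
\end{equation}

We claim that $z=d_\infty-d$ vanishes a.e.\ on $[0,T]$. Letting $m\to\infty$ in
\[
\Q_m(t)-\Q(t)=\int_0^t\bigl((M_m^\top-\Id)d_m-(M^\top-\Id)d\bigr)\dd u,\qquad t\le T,
\]
and using \eqref{eq:weak}, we find that $z=M^\top z$ a.e. For a.e.\ $t$ with $\Q^{(i)}(t)>0$, we have $d_m^{(i)}(t)=s^{(i)}(t)=d^{(i)}(t)$ for all large $m$, since $\Q_m(t)\to\Q(t)$. By dominated convergence, $z^{(i)}=0$ a.e.\ on $\{\Q^{(i)}>0\}$. Thus, for a.e.\ $t$, the vector $z(t)$ is fixed by $M(t)^\top$ and supported on $E(\Q(t))$. It is zero by \eqref{eq:rho}.

Now \eqref{eq:weak} with $g_m=\kappa(M_m)$ shows that
\[
\Jsf(\X_m)=\int_0^\infty\bigl(\Isf^\Sbf(s)+\Isf^\Nbf(a)\bigr)\dd t+\int_0^Td_m\cdot\kappa(M_m)\dd t
\]
converges to the same expression with $(d,M)$ in place of $(d_m,M_m)$. By \eqref{eq:cost}, this limit is at most $\Isf^\Q_q(\Q)$.
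\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

We apply Proposition~\ref{prop:contr} with $\Fcal=\Dbb(\real_+^K)$ and $\Isf$ given by \eqref{eq:rateX}. Condition (C1) is Lemma~\ref{lem:compact}, and (C3) follows from Proposition~\ref{prop:approx}. Since $\Q(0)=\Nbf(0)$ for $\Q\in\Psi(\X)$, condition (C2) follows from
\begin{equation}\label{eq:lower}
\Isf^\Q_{\Q(0)}(\Q)\le\Jsf(\X)\qquad\text{for }\Q\in\Psi(\X).
\end{equation}

To prove \eqref{eq:lower}, assume that $\Jsf(\X)<\infty$, and let $(\A,\D)$ be a solution with $\Q=\A-\D$. By Lemma~\ref{lem:Phi}(i), $\D$ is absolutely continuous and $0\le\dot\D\le\dot\Sbf$. Take a Borel version of $\dot\Pbf$ with values in $\Mbb^K$, and put $M^{(j)}(t)=\dot\Pbf^{(j)}(\D^{(j)}(t))$. The change of variable $u=\D^{(j)}(t)$ shows that $\Q$ is absolutely continuous, and that
\[
\dot\Q=\dot\Nbf+(M^\top-\Id)\dot\D,\qquad
\int_0^\infty\dot\D\cdot\kappa(M)\dd t\le\int_0^\infty|\kappa(\dot\Pbf)|\dd u .
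\]
By Lemma~\ref{lem:Phi}(iii), $\dot\D^{(i)}=\dot\Sbf^{(i)}$ a.e.\ on $\{\Q^{(i)}>0\}$. Using \eqref{eq:mono} for the empty stations, we get
\[
\Hsf(\Q,\dot\Q)\le h(\Q;\dot\D,M,\dot\Nbf)\le\Isf^\Sbf(\dot\Sbf)+\dot\D\cdot\kappa(M)+\Isf^\Nbf(\dot\Nbf)\quad\text{a.e.}
\]
Integrating gives \eqref{eq:lower}. This proves the LDP and the goodness of $\Lsf$.

Finally, let $\Jsf_q$ be equal to $\Jsf$ on the closed set $\{\Nbf(0)=q\}$ and infinite elsewhere. Choose $q_0$ with $\Isf^0(q_0)<\infty$. Then $\Jsf_{q_0}$ is good because $\Isf$ is. Adding $q-q_0$ to $\Nbf$ maps the sublevel sets of $\Jsf_{q_0}$ continuously onto those of $\Jsf_q$, so $\Jsf_q$ is good too. Lemma~\ref{lem:compact}, \eqref{eq:lower} and Proposition~\ref{prop:approx} also give (C1)--(C3) for the pair $(\Jsf_q,\Isf^\Q_q)$. Hence $\Isf^\Q_q$ is good. \qed

\section{Appendix}

\subsection{Elementary properties of the network equations}

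The first lemma is classical. We state it for one station, since $\Phi$ acts coordinatewise.

\begin{lem}\label{lem:Phi}
Let $\A$ and $\Sbf$ be non-negative, non-decreasing and c\`adl\`ag with $\Sbf(0)=0$, and let $\D=\Phi(\A,\Sbf)$.
\begin{itemize}
\item[(i)] $\D(0)=0$, $\D\le\A$, and both $\D$ and $\Sbf-\D$ are non-decreasing.
\item[(ii)] For another such pair $(\A',\Sbf')$, with suprema taken over any interval $[0,T]$,
\[
\sup|\D-\Phi(\A',\Sbf')|\le\sup|\A-\A'|+2\sup|\Sbf-\Sbf'| .
\]
\item[(iii)] If $\A$ and $\Sbf$ are continuous, then $\Sbf-\D$ is locally constant on $\{\A>\D\}$.
\end{itemize}
\end{lem}

\begin{proof}
The path $\Y(t)=\Sbf(t)-\D(t)=\sup_{u\le t}(\Sbf(u)-\A(u))^+$ is non-decreasing, vanishes at $0$ and dominates $\Sbf-\A$. For $t\le u\le t'$,
\[
\Sbf(u)-\A(u)\le\Sbf(t')-\A(t)\le\Y(t)+\Sbf(t')-\Sbf(t),
\]
so $\Y(t')-\Y(t)\le\Sbf(t')-\Sbf(t)$. This proves (i), and (ii) is immediate from the formula for $\Y$. For (iii), $\A(t)>\D(t)$ means $\Sbf(t)-\A(t)<\Y(t)$. By continuity, $\Sbf-\A<\Y(t_1)$ on some neighbourhood $[t_1,t_2]$ of $t$ in $\real_+$, so $\Y$ is constant there.
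\end{proof}

\begin{lem}\label{lem:compact}
Let $\X_m\to\X$ in $\Ecal$ with $\X$ continuous, and let $\Q_m\in\Psi(\X_m)$. Then a subsequence of $\{\Q_m\}$ converges locally uniformly to an element of $\Psi(\X)$.
\end{lem}

\begin{proof}
The convergence $\X_m\to\X$ is locally uniform. Let $(\A_m,\D_m)$ be a solution of $\X_m$ with $\Q_m=\A_m-\D_m$. By Lemma~\ref{lem:Phi}(i),
\[
0\le\D_m(t')-\D_m(t)\le\Sbf_m(t')-\Sbf_m(t),\qquad t\le t' .
\]
Along a subsequence, $\D_m$ converges at every rational time. The limit satisfies the same bounds with $\Sbf$ in place of $\Sbf_m$, so it extends to a continuous non-decreasing path $\D$. As the $\D_m$ are monotone, $\D_m\to\D$ locally uniformly. Since $\Pbf$ is continuous, $\A_m\to\A:=\Gamma(\D,\Pbf,\Nbf)$ locally uniformly. Lemma~\ref{lem:Phi}(ii) then gives $\D=\Phi(\A,\Sbf)$.
\end{proof}

\subsection{An example}

The following example, which is not needed for the proof, shows why Step~3 of Proposition~\ref{prop:approx} requires Lemma~\ref{lem:loop}. Take $K=2$, $q=0$, $a=(1,0)$, $s=(2,2)$ and
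\[
R=\begin{pmatrix}0&1/2\\0&1/2\end{pmatrix},\qquad M=\begin{pmatrix}0&0\\0&1\end{pmatrix},
\]
so that $\{2\}$ is a trap of $M$. For every $c\in[0,2]$, the pair $\Q=0$, $d=(1,c)$ is a flow routed by $M$, with routing cost $(1+c)\log2$ per unit of time. The only flow routed by $(1-1/m)M+R/m$ is $\Q_m=0$, $d_m=(1,1)$, and its routing cost per unit of time tends to $2\log2$. If $c<1$, the approximation thus reproduces the queue lengths but raises the cost.

\end{document}
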